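\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Symmetric Pairs of Type AIII]{A Short Proof of the Geometric Realization of Symmetric Pairs of Type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Eg}[Th]{Example}

\def\Fun{\mathsf{Fun}}
\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\im{\operatorname{im}}
\def\ad{\operatorname{ad}}
\def\ddim{\operatorname{\mathbf{dim}}}

\begin{document}

\begin{abstract}
Xiong proved that the fixed subalgebra of the quasi-split symmetric pair of type AIII in $\mathfrak{sl}_{2d}$ acts on the constructible functions over $\sigma$-quiver varieties by $\iota$Hecke correspondences.
We give a short proof of this theorem.
A torus acting at a single vertex of the quiver turns the relations into identities between matrices indexed by the vertices of a cube.
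The Serre and $\iota$Serre relations are then obtained together, by squaring a $2\times 2$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

Beilinson, Lusztig and MacPherson \cite{BLM} realized the quantum groups of type $A$ by correspondences between partial flags.
For a symmetric Kac--Moody algebra $\mathfrak{g}$, Nakajima \cite{Nak94} replaced flags by points of the quiver variety $\mathfrak{L}(\ww)$, and obtained an action of $\mathfrak{g}$ on the space $\Fun(\mathfrak{L}(\ww))$ of constructible functions.

Both constructions have counterparts for a symmetric pair $(\mathfrak{g},\mathfrak{k})$.
Bao, Kujawa, Li and Wang \cite{BKLW} used isotropic flags to realize the quantum symmetric pairs \cite{Letzter} of type AIII, and Li \cite{Li19} introduced $\sigma$-quiver varieties as fixed loci in Nakajima's varieties.
For $\mathfrak{g}=\mathfrak{sl}_{2d}$ and $\mathfrak{k}\cong\mathfrak{s}(\mathfrak{gl}_d\oplus\mathfrak{gl}_d)$, Xiong \cite{Xiong} defined $\iota$Hecke correspondences on the fixed locus $\mathfrak{R}(\ww)\subseteq\mathfrak{L}(\ww)$ and proved that they give a Lie algebra homomorphism
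\begin{equation}
\mathfrak{k}\longrightarrow\operatorname{End}(\Fun(\mathfrak{R}(\ww))).
\end{equation}
Related realizations in homology, equivariant cohomology and K-theory can be found in \cite{Li19,Li21,Nak25,SuWang,SuYang}.

The purpose of this paper is to give a simpler proof of Xiong's theorem, for all $d$ and all symplectic framings; see Theorem \ref{MainTh}.
The only earlier proof that we know is the one in \cite[Sections 6 and 7]{Xiong}.
It takes the relations one at a time and determines the fibres of the products of correspondences.
The Serre relation splits into four cases.
The $\iota$Serre relation needs three lemmas on Lagrangian subspaces and splits into three cases, the last of which has four subcases.

Our proof does not determine these fibres. It has three steps.
\begin{itemize}
\item In a relation for $\ad(B_i)^mB_j$, the fibre over a pair of points depends only on two flags in the vector space at the vertex $i$.
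Some maximal torus fixes both flags, so the Euler characteristic of the fibre is a number of walks on a cube.
\item On the cube, $B_i$ is a sum of commuting copies of a matrix $b$, where $b=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ at the middle vertex and $b=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ elsewhere.
\item At most one copy survives in $[B_i,B_j]$.
The Serre relation then reads $b^2=0$, and the $\iota$Serre relation reads $b^2=1$.
\end{itemize}

Several ingredients have earlier sources.
Working at one vertex with Grassmannians and a three-term complex is Nakajima's method, see \cite{Nak94} and \cite[Section 11]{Nak01}.
The inequality in Lemma \ref{count} is the argument of Lusztig \cite{Lus91} for the Serre relations, also used in \cite{Xiong}.
The equality case of that lemma is a version of the first two lemmas of \cite[Section 7]{Xiong}, from which we take the idea of using (\ref{isotropy}).
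The relation between the cube and $\mathfrak{sl}_2$ is classical, see for example \cite{Go}.
Torus actions are also a standard way to find Euler characteristics of quiver Grassmannians, see for example \cite{CI}.
What we add is a torus chosen separately for each pair of points. It need not act on $\mathfrak{R}(\ww)$, and it allows one computation to cover all the relations of Serre type.
We use the definitions of \cite{Xiong}, but we assume none of its results, nor Nakajima's theorem on $\Fun(\mathfrak{L}(\ww))$.

\section{$\sigma$-quiver varieties}

Let $\mathbb{I}=\{1,\ldots,2d-1\}$, let $C=(c_{ij})$ be the Cartan matrix of type $A_{2d-1}$, and put $\sigma(i)=2d-i$.
The only fixed vertex is $d$. By parity, $i$ and $\sigma(i)$ are never adjacent.

Let $\mathcal{Q}$ be the linear category generated by the arrows $x:i\to i+1$ and $y:i\to i-1$, subject to $xy=yx$, where a path leaving $\mathbb{I}$ is zero.
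Fix symplectic vector spaces $(W(j),\omega_j)$ of dimensions $\ww=(w_j)_{j\in\mathbb{I}}$, and consider the representation $M$ of $\mathcal{Q}$ with
\[
M(i)=\bigoplus_{j\in\mathbb{I}}\mathcal{Q}(i,j)^*\otimes W(j).
\]
It is denoted by $K_RW|_{\mathcal{Q}}$ in \cite{Xiong}.
As in that paper, we work with the model of the \emph{Nakajima quiver variety} $\mathfrak{L}(\ww)$ as the variety of subrepresentations of $M$, see \cite{Lus00,ST}.

We now write $M$ in coordinates.
A monomial ending at $j$ is zero exactly when it factors through the vertex $0$ or $2d$. Hence
\[
\bigoplus_i\mathcal{Q}(i,j)=A_j:=\mathbb{C}[x,y]/(x^j,y^{\sigma(j)}).
\]
For $p,q\in A_j$, let $\langle p,q\rangle$ be the coefficient of $x^{j-1}y^{\sigma(j)-1}$ in $pq$.
This nondegenerate symmetric form is the pairing of paths in \cite[Section 4]{Xiong}, since reversing a path and applying $\sigma$ both interchange $x$ and $y$.
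It identifies $A_j^*$ with $A_j$, so that
\begin{equation}
M=\bigoplus_{j\in\mathbb{I}}A_j\otimes W(j),\qquad
x^ry^s\otimes W(j)\subseteq M(\sigma(j)+r-s),
\end{equation}
with $x$ and $y$ acting by multiplication.
The forms $\langle\,,\rangle\otimes\omega_j$ add up to a symplectic form $\omega$ on $M$.
It pairs $M(i)$ with $M(\sigma(i))$, and $x,y$ are self-adjoint for it.
Thus $\omega(xm,ym)=\omega(m,xym)=\omega(ym,xm)$, which gives
\begin{equation}\label{isotropy}
\omega(xm,ym)=0\qquad\text{for all }m\in M.
\end{equation}

For $U\subseteq M(i)$, we write $U^\perp$ for its annihilator in $M(\sigma(i))$.
The \emph{$\sigma$-quiver variety} is
\[
\mathfrak{R}(\ww)=\{F\in\mathfrak{L}(\ww):F(\sigma(i))=F(i)^\perp\text{ for all }i\}.
\]
It is the disjoint union of the subvarieties $\mathfrak{R}(\vv,\ww)$ on which $\ddim F=\vv$.

\begin{Eg}
If $W(j)=0$ for $j\neq1$, then every $M(i)$ is a copy of $W(1)$, and $\mathfrak{R}(\ww)$ consists of the self-dual flags $F(2d-1)\subseteq\cdots\subseteq F(1)$ in $W(1)$.
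\end{Eg}

Put $M(i)=0$ for $i\notin\mathbb{I}$. At each vertex there is a complex
\begin{equation}\label{koszul}
M(i)\xrightarrow{\ \alpha\ }M(i-1)\oplus M(i+1)\xrightarrow{\ \beta\ }M(i),
\end{equation}
where $\alpha(m)=(ym,xm)$ and $\beta(u,v)=xu-yv$.

\begin{Lemma}\label{exact}
For $i\in\mathbb{I}$, we have $\ker\beta=\im\alpha$ and $\dim\ker\alpha=w_i$.
\end{Lemma}

\begin{proof}
Replace $M$ by $A_j$ and sum (\ref{koszul}) over all $i\in\mathbb{Z}$.
We get the tensor product of two complexes with two terms, given by $x$ on $\mathbb{C}[x]/(x^j)$ and by $y$ on $\mathbb{C}[y]/(y^{\sigma(j)})$.
By the K\"unneth formula, $\ker\alpha$ is spanned by $x^{j-1}y^{\sigma(j)-1}$, which occurs at $i=j$.
The middle cohomology is spanned by $(x^{j-1},0)$ and $(0,y^{\sigma(j)-1})$, which occur at $i=2d$ and $i=0$.
\end{proof}

For $F\in\mathfrak{R}(\ww)$ and $i\in\mathbb{I}$, define
\begin{equation}
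N_i=F(i-1)\oplus F(i+1),\qquad I_i=\beta(N_i),\qquad K_i=\alpha^{-1}(N_i).
\end{equation}
That $F$ is closed under the arrows into and out of $i$ means exactly that $I_i\subseteq F(i)\subseteq K_i$.
When $i$ is fixed we write $N,I,K$, and we write $N',I',K'$ for the spaces attached to a second point $F'$.

\begin{Lemma}\label{weight}
For $F\in\mathfrak{R}(\vv,\ww)$, we have $K_{\sigma(i)}=I_i^\perp$ and
\begin{equation}\label{weightformula}
(\ww-C\vv)_i=\dim K_i/F(i)-\dim F(i)/I_i.
\end{equation}
\end{Lemma}

\begin{proof}
A vector $m\in M(\sigma(i))$ annihilates $I_i=xF(i-1)+yF(i+1)$ if and only if $xm\in F(i-1)^\perp=F(\sigma(i)+1)$ and $ym\in F(i+1)^\perp=F(\sigma(i)-1)$.
This is the first claim.
By Lemma \ref{exact},
\[
\dim K_i=w_i+\dim(N_i\cap\im\alpha),\qquad
\dim I_i=\dim N_i-\dim(N_i\cap\im\alpha).
\]
Add these equations and subtract $2v_i$.
\end{proof}

\section{Geometric realization of $\mathbf{U}^\iota$}

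Let $E_i,F_i,H_i$ be the Chevalley generators of $\mathfrak{g}=\mathfrak{sl}_{2d}$, and let $\theta$ be the involution exchanging $E_i$ and $F_{\sigma(i)}$.
Write $\mathfrak{k}=\mathfrak{g}^\theta$ and $\mathbf{U}^\iota=\mathbf{U}(\mathfrak{k})$.
The following presentation is well known. We recall the argument for completeness.

\begin{Prop}\label{presentation}
The Lie algebra $\mathfrak{k}$ has generators $B_i=E_i+F_{\sigma(i)}$ and $h_i=H_i-H_{\sigma(i)}$, with defining relations
\begin{gather}
h_i+h_{\sigma(i)}=0,\qquad[h_i,h_j]=0,\qquad[h_i,B_j]=(c_{ij}-c_{\sigma(i)j})B_j,\label{Rcartan}\\
[B_i,B_{\sigma(i)}]=h_i,\label{Rsl2}\\
[B_i,B_j]=0\qquad\text{if $c_{ij}=0$ and $j\neq\sigma(i)$},\label{Rcomm}\\
[B_i,[B_i,B_j]]=\delta_{i,d}\,B_j\qquad\text{if $c_{ij}=-1$}.\label{Rserre}
\end{gather}
\end{Prop}

\begin{proof}
The relations follow directly from those of $\mathfrak{g}$.
Let $\mathfrak{n}$ be the subalgebra generated by the $E_i$.
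Then $\mathfrak{k}$ is the direct sum of $\{Z+\theta Z:Z\in\mathfrak{n}\}$ and the span of the $h_i$, which has dimension $d-1$.
Up to terms of smaller height, a bracket of the $B_i$ equals $Z+\theta Z$, where $Z$ is the same bracket of the $E_i$. So the given elements generate $\mathfrak{k}$.
Filter the Lie algebra defined by the relations by $\deg h_i=0$ and $\deg B_i=1$.
The symbols of the $B_i$ generate the positive part of the associated graded algebra, and they satisfy Serre's defining relations of $\mathfrak{n}$.
The dimension is therefore at most $d-1+\dim\mathfrak{n}=\dim\mathfrak{k}$.
\end{proof}

Relation (\ref{Rserre}) is the \emph{Serre relation} for $i\neq d$ and the \emph{$\iota$Serre relation} for $i=d$.

Let $\mathbf{e}_i$ be the $i$-th unit dimension vector.
The \emph{$\iota$Hecke correspondence} $\mathfrak{B}_i\subseteq\mathfrak{R}(\ww)\times\mathfrak{R}(\ww)$ consists of the pairs $(F,F')$ with
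\begin{equation}\label{hecke}
\ddim F/(F\cap F')=\mathbf{e}_{\sigma(i)},\qquad\ddim F'/(F\cap F')=\mathbf{e}_i.
\end{equation}
Let $\pi_{i1},\pi_{i2}$ be its two projections. Note that $\mathfrak{B}_{\sigma(i)}$ is the transpose of $\mathfrak{B}_i$.

We describe all the correspondences from the viewpoint of one vertex $i$.
Say that two points of $\mathfrak{R}(\ww)$ lie in the same \emph{$i$-string} if they agree at all vertices other than $i$ and $\sigma(i)$.
Let $\mathcal{G}$ be the variety of all subspaces of $M(i)$ if $i\neq d$, and of Lagrangian subspaces if $i=d$.
For $U,U'\in\mathcal{G}$, write $U\to U'$ if
\[
\dim U/(U\cap U')=\delta_{i,d},\qquad\dim U'/(U\cap U')=1.
\]

\begin{Lemma}\label{strings}
Taking the component at $i$ identifies the $i$-string of $F$ with
\[
X(F)=\{U\in\mathcal{G}:I\subseteq U\subseteq K\}.
\]
Under this identification, the following hold.
\begin{itemize}
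\item $\mathfrak{B}_i$ only joins points of the same $i$-string, and there it is the relation $U\to U'$.
\item For $j\neq i,\sigma(i)$, the part of $\mathfrak{B}_j$ in $X(F)\times X(F')$ is either empty or the relation $U=U'$.
\end{itemize}
\end{Lemma}

\begin{proof}
As $i$ and $\sigma(i)$ are not adjacent, the spaces $N,I,K$ at these two vertices are constant on the string.
A point with component $U$ at $i$ must have component $U^\perp$ at $\sigma(i)$.
The conditions for a subrepresentation are $I_i\subseteq U\subseteq K_i$ and $I_{\sigma(i)}\subseteq U^\perp\subseteq K_{\sigma(i)}$, and they are equivalent by Lemma \ref{weight}.

Now read (\ref{hecke}) vertex by vertex. The conditions at $i$ and at $\sigma(i)$ are equivalent, by taking annihilators.
For $\mathfrak{B}_i$ they say $U\to U'$, and the other conditions say that the strings coincide.
For $\mathfrak{B}_j$ they say $U=U'$, and the other conditions depend only on the two strings.
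\end{proof}

For a complex variety $Z$, let $\Fun(Z)$ be the space of $\mathbb{C}$-valued constructible functions, and let $\chi(Z)$ be the Euler characteristic with compact support.
A morphism $f$ has a pull back $f^*$, and a push forward defined by $(f_*\mathbf{1}_S)(z)=\chi(S\cap f^{-1}(z))$ for constructible sets $S$.
Both preserve $\mathbb{Z}$-valued functions.

\begin{Th}[Xiong \cite{Xiong}]\label{MainTh}
The space $\Fun(\mathfrak{R}(\ww))$ is a $\mathbf{U}^\iota$-module, on which $B_i$ acts by $\pi_{i1*}\pi_{i2}^*$ and $h_i$ acts on $\Fun(\mathfrak{R}(\vv,\ww))$ by the scalar $(\ww-C\vv)_i$.
\end{Th}

From now on $B_i$ and $h_i$ denote these operators. The remaining sections verify (\ref{Rcartan})--(\ref{Rserre}) for them.

\section{Reduction to a cube}

We use three standard facts.
\begin{itemize}
\item[(a)] The push forward of constructible functions is functorial, and commutes with pull back in Cartesian squares \cite{Mac,Joyce}.
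\item[(b)] If an algebraic torus $T$ acts on a complex variety $Z$, then $\chi(Z)=\chi(Z^T)$ \cite{BB}.
\item[(c)] Two Borel subgroups of a connected reductive group contain a common maximal torus \cite[14.13]{Borel}.
In particular, any two flags in a vector space consist of coordinate subspaces for a common basis, and any two self-dual flags in a symplectic space do so for a common symplectic basis.
\end{itemize}
A function $\kappa\in\Fun(\mathfrak{R}(\ww)\times\mathfrak{R}(\ww))$ is the \emph{kernel} of the operator $\varphi\mapsto\operatorname{pr}_{1*}(\kappa\cdot\operatorname{pr}_2^*\varphi)$.
By (a), the kernel of $B_{i_1}\cdots B_{i_l}$ has at $(F,F')$ the value
\begin{equation}\label{chains}
\chi\big\{(F=F^0,F^1,\ldots,F^l=F'):(F^{p-1},F^p)\in\mathfrak{B}_{i_p}\text{ for all }p\big\}.
\end{equation}
It suffices to check the relations on kernels, one pair of points at a time.

So fix $i\in\mathbb{I}$ and arbitrary points $F,F'\in\mathfrak{R}(\ww)$. They give two flags
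\begin{equation}\label{flags}
I\subseteq F(i)\subseteq K,\qquad I'\subseteq F'(i)\subseteq K'
\end{equation}
in $M(i)$, which are self-dual if $i=d$, by Lemma \ref{weight}.
Choose a common basis as in (c). Call it $\epsilon_1,\ldots,\epsilon_n$ if $i\neq d$, and $\epsilon_1,\epsilon_1^*,\ldots,\epsilon_n,\epsilon_n^*$ if $i=d$.
Let $T$ be the diagonal torus of $\operatorname{GL}(M(i))$ or of $\operatorname{Sp}(M(d))$ respectively.

The $T$-fixed points of $\mathcal{G}$ are the coordinate subspaces in $\mathcal{G}$.
They form a cube $\{0,1\}^n$, where the $k$-th coordinate of $U$ is $1$ if and only if $\epsilon_k\in U$.
For $i=d$, it is $0$ if and only if $\epsilon_k^*\in U$.
A step $U\to U'$ changes one coordinate from $0$ to $1$ if $i\neq d$, and changes one coordinate in either direction if $i=d$.
These changes are recorded by the matrix
\begin{equation}\label{b}
b=\begin{pmatrix}0&1\\ \delta_{i,d}&0\end{pmatrix},\qquad b^2=\delta_{i,d}\cdot\mathrm{id},
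\end{equation}
whose rows and columns are indexed by $0,1$.

The set $Y=X(F)^T$ is a face $\prod_kY_k$ of the cube, where
\begin{equation}\label{face}
Y_k=\begin{cases}
\{1\},&\epsilon_k\in I,\\
\{0\},&\epsilon_k\notin K,\\
\{0,1\},&\text{otherwise}.
\end{cases}
\end{equation}
For $i=d$, the first two conditions can also be written as $\epsilon_k^*\notin K$ and $\epsilon_k^*\in I$.
The incidence matrix of the relation $\to$ on $Y$ is
\[
D=\sum_{k:\,Y_k=\{0,1\}}b_k,
\]
where $b_k$ stands for $b$ in the $k$-th factor of $\mathbb{C}^Y=\bigotimes_k\mathbb{C}^{Y_k}$.
Define $Y'$ and $D'$ in the same way from $F'$.
Given $j\neq i,\sigma(i)$, let $J$ be the $Y\times Y'$ incidence matrix of $\mathfrak{B}_j$.
By Lemma \ref{strings}, either $J=0$ or $J=(\delta_{U,U'})$.

\begin{Prop}\label{cube}
For $r,s\geq0$, the value at $(F,F')$ of the kernel of $B_i^rB_jB_i^s$ is the $(F(i),F'(i))$ entry of $D^rJ(D')^s$.
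If $F$ and $F'$ lie in the same $i$-string, the value of the kernel of $[B_i,B_{\sigma(i)}]$ is the same entry of $[D,D^{\mathrm{t}}]$.
\end{Prop}

\begin{proof}
If $\mathfrak{B}_j$ does not meet $X(F)\times X(F')$, both sides of the first claim vanish.
Otherwise, by Lemma \ref{strings}, the variety in (\ref{chains}) consists of the sequences
\[
F(i)=U_0\to\cdots\to U_r=U'_0\to\cdots\to U'_s=F'(i)
\]
with $U_p\in X(F)$ and $U'_p\in X(F')$.
The torus $T$ acts on it, because $T$ preserves the relation $\to$ and fixes the flags (\ref{flags}).
By (b), its Euler characteristic is the number of sequences with $U_p\in Y$ and $U'_p\in Y'$. This number is the stated entry.
For the second claim, apply (b) in the same way to the two varieties of $U\in X(F)$ defined by $F(i)\to U\leftarrow F'(i)$ and by $F(i)\leftarrow U\to F'(i)$.
\end{proof}

\section{Relations (I)}

We begin with the relations that involve $h_i$.

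\begin{Prop}\label{first}
The operators satisfy (\ref{Rcartan}) and (\ref{Rsl2}).
\end{Prop}

\begin{proof}
By Lemma \ref{weight}, replacing $i$ by $\sigma(i)$ exchanges the two dimensions in (\ref{weightformula}). So $h_i+h_{\sigma(i)}=0$.
The $h_i$ clearly commute.
The last relation of (\ref{Rcartan}) holds because $\ddim F'-\ddim F=\mathbf{e}_j-\mathbf{e}_{\sigma(j)}$ on $\mathfrak{B}_j$.

Both sides of (\ref{Rsl2}) vanish for $i=d$, so let $i\neq d$.
Both kernels vanish at $(F,F')$ unless the two points lie in the same $i$-string, and then Proposition \ref{cube} applies.
Since $[b,b^{\mathrm{t}}]=\operatorname{diag}(1,-1)$, the matrix $[D,D^{\mathrm{t}}]=\sum_k[b_k,b_k^{\mathrm{t}}]$ is diagonal.
Its entry at $F(i)$ is $\dim K/F(i)-\dim F(i)/I$, which is $(\ww-C\vv)_i$ by (\ref{weightformula}).
\end{proof}

\section{Relations (II)}

We treat (\ref{Rcomm}) and (\ref{Rserre}) together. In both of them $j\neq i,\sigma(i)$, and we assume this from now on.
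For $F,F'\in\mathfrak{R}(\ww)$, put
\[
\nu=\dim I'/(I\cap I')+\dim K'/(K\cap K').
\]
This number depends only on the $i$-strings of $F$ and $F'$.

\begin{Lemma}\label{count}
If $(F,F')\in\mathfrak{B}_j$, then $\nu\leq-c_{ij}$. Equality holds if $i=d$.
\end{Lemma}

\begin{proof}
The maps $\alpha$ and $\beta$ induce a complex
\[
K'/(K\cap K')\longrightarrow N'/(N\cap N')\longrightarrow I'/(I\cap I').
\]
The first map is injective as $K=\alpha^{-1}(N)$, and the second is surjective as $I'=\beta(N')$.
By (\ref{hecke}), the middle term has dimension $\delta_{j,i-1}+\delta_{j,i+1}=-c_{ij}$. This proves the inequality.

Let $i=d$ and $j=d\pm1$. We must show that $I'\subseteq I$ implies $K'\not\subseteq K$.
Here $F(j)$ is a hyperplane in $F'(j)$. Take $u\in F'(j)\setminus F(j)$ and regard it as a vector of $N'$.
Then $\beta(u)\in I'\subseteq I=\beta(N)$, so Lemma \ref{exact} gives $m\in M(d)$ with $\alpha(m)\in u+N$.
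The components of $\alpha(m)$ are thus some $u'\in F'(j)\setminus F(j)$ and some $v\in F(\sigma(j))=F(j)^\perp$.
By (\ref{isotropy}) we have $\omega(u',v)=0$, so
\[
v\in(F(j)+\mathbb{C}u')^\perp=F'(j)^\perp=F'(\sigma(j)).
\]
Hence $\alpha(m)\in N'\setminus N$, that is, $m\in K'\setminus K$.
\end{proof}

\begin{Prop}\label{second}
The operators satisfy (\ref{Rcomm}) and (\ref{Rserre}).
\end{Prop}

\begin{proof}
Fix $F,F'\in\mathfrak{R}(\ww)$, and write $\ad Z=DZ-ZD'$ for a $Y\times Y'$ matrix $Z$.
By Proposition \ref{cube}, it suffices to prove
\begin{equation}\label{goal}
\ad J=0\quad\text{if }c_{ij}=0,\qquad\quad
\ad^2J=\delta_{i,d}\,J\quad\text{if }c_{ij}=-1.
\end{equation}
We may assume $J\neq0$.
Then $\mathfrak{B}_j$ joins the two strings, so Lemma \ref{count} applies to $\nu$.
Moreover $Y_k\cap Y'_k\neq\emptyset$ for all $k$, and $J$ is the tensor product of the $Y_k\times Y'_k$ submatrices of the $2\times2$ identity matrix.
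If $Y_k=Y'_k=\{0,1\}$, then $b_kJ=Jb_k$. Therefore
\begin{equation}\label{adJ}
\ad J=\sum_{k:\,Y_k\supsetneq Y'_k}b_kJ-\sum_{k:\,Y_k\subsetneq Y'_k}Jb_k.
\end{equation}
The $k$-th tensor factor of the $k$-th term is the $Y_k\times Y'_k$ submatrix of $b$.
From (\ref{b}) and (\ref{face}) we read off when such a term occurs and is nonzero:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
Y_k&Y'_k&\text{submatrix of }b&\text{occurs and is nonzero if and only if}\\ \hline
\{0,1\}&\{1\}&(1,0)^{\mathrm{t}}&\epsilon_k\in I'\setminus I\\
\{0\}&\{0,1\}&(0,1)&\epsilon_k\in K'\setminus K\\
\{0,1\}&\{0\}&(0,\delta_{i,d})^{\mathrm{t}}&i=d\text{ and }\epsilon_k^*\in I'\setminus I\\
\{1\}&\{0,1\}&(\delta_{i,d},0)&i=d\text{ and }\epsilon_k^*\in K'\setminus K
\end{array}
\]
So (\ref{adJ}) has exactly $\nu$ nonzero terms, and $\nu\leq1$ by Lemma \ref{count}.

If $\nu=0$, then $\ad J=0$. By Lemma \ref{count} we have $c_{ij}=0$ or $i\neq d$, so (\ref{goal}) holds.

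If $\nu=1$, then $c_{ij}=-1$, and $\ad J$ is $b_kJ$ or $-Jb_k$ for a single $k$.
Since $b_k$ commutes with $D$, respectively with $D'$, it follows that $\ad^2J$ is $b_k^2J$ or $Jb_k^2$.
By (\ref{b}), this equals $\delta_{i,d}\,J$.
\end{proof}

Propositions \ref{presentation}, \ref{first} and \ref{second} together prove Theorem \ref{MainTh}.

\end{document}
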